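\documentclass{article}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[numbers]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dem}{\mathbin{\downarrow}}
\setlist{topsep=0.5ex,itemsep=0.1ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}

\title{A Dichotomy for Incentive Compatible Stable Matching\\ under Matroid Rank Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider markets in which doctors rank hospitals and hospitals have matroid rank valuations over doctors. Eden, Viswanathan and Zick asked whether a stable mechanism can give hospitals exact incentives to tell the truth. We show that the answer depends on which part of a valuation is private.

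Suppose first that the structure of each hospital's constraints is public, while its quotas and its acceptable doctors are private. Then, for every prior, there is a mechanism that is always stable, strategyproof for doctors, and exactly Bayesian incentive compatible for hospitals. The guarantee has a prior-free form: if deferred acceptance lets hospitals choose their own tie-breaking, every misreport of a valuation is dominated by a truthful report. It cannot be strengthened to dominant strategies, even with randomization.

If the structure is private as well, no stable mechanism is even Bayesian incentive compatible. This holds for randomized mechanisms, partition matroids, and independent priors with at most two types per hospital.
\end{abstract}

\section{Introduction}

A clearinghouse for doctors and hospitals should produce a stable matching, and it should give no participant a reason to lie. When both sides have strict preferences, these goals conflict. Deferred acceptance \citep{gs62} is stable and strategyproof for the doctors, but no stable mechanism is strategyproof for the hospitals \citep{roth82,roth85,sonmez97}. The usual retreat from dominant strategies to Bayesian equilibrium does not help: for some priors, no mechanism has an equilibrium whose outcome is always stable \citep{roth89}.

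These results rely on hospitals preferring one doctor to another. Often a hospital mainly wants to fill its positions, subject to constraints such as a quota for each specialty. \citet{evz25} model this with \emph{matroid rank valuations}, a class that admits truthful, fair and efficient mechanisms in one-sided markets \citep{bef21,vz23}. They show that serial dictatorship is stable and strategyproof for the doctors, and that misreporting can at most double a hospital's utility. Exact strategyproofness is known when each hospital has only a set of acceptable doctors and a single quota \citep{evz25,aip25}. The main open question of \citet{evz25} is whether stability and hospital strategyproofness are compatible for general matroid rank valuations.

A matroid rank valuation contains two kinds of information. One is the \emph{structure} of the constraints, for instance which doctors count as the same specialty. The other is which doctors the hospital finds acceptable and how many it wants. A clearinghouse may well know the first without knowing the second. We ask two questions about exact incentives.
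\begin{enumerate}[(Q1)]
\item If the structure is public, can a stable mechanism elicit everything else? \label{q1}
\item Can a stable mechanism elicit the structure too, at least when it knows the prior? \label{q2}
\end{enumerate}

\subsection{Our Contributions and Techniques}

Table~\ref{tab:results} summarizes the answers.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Hospital valuations & Dominant strategies & Bayesian, for every prior\\
\midrule
One quota (binary capped additive) & Yes \citep{evz25,aip25} & Yes\\
Any matroid, with public structure & No (Theorem~\ref{thm:dsic}) & Yes (Theorem~\ref{thm:bic})\\
Partition matroids, with private structure & No & No (Theorem~\ref{thm:nobic})\\
\bottomrule
\end{tabular}
\caption{Is there a stable mechanism that is exactly incentive compatible for hospitals? The negative entries hold for randomized mechanisms.}
\label{tab:results}
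\end{table}

\paragraph{Addressing \ref{q1}.}
The answer is yes. Our mechanism, \emph{deferred acceptance with reported tie-breaking} (DART), asks each hospital for a valuation and for an order in which to break its ties. Whatever a hospital can achieve by lying about its valuation, it can achieve by reporting its true valuation with a suitable order (Theorem~\ref{thm:dart}). That order is computed from the lie alone, and it works against all reports of the other participants at once. As a result, DART implements stable allocations in undominated strategies, with no prior (Corollary~\ref{cor:undominated}).

It follows that for every finite type space there is a direct mechanism that is stable on every profile, strategyproof for doctors, and exactly Bayesian incentive compatible for hospitals (Theorem~\ref{thm:bic}). Beliefs may be correlated, and they need not come from a common prior. Thus the impossibility of \citet{roth89} disappears in this model. Up to an additive error $\varepsilon$ in the incentive constraints, such a mechanism can be computed from samples in polynomial time (Theorem~\ref{thm:compute}).

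These guarantees cannot be upgraded to dominant strategies, even by a randomized mechanism (Theorem~\ref{thm:dsic}).

\paragraph{Addressing \ref{q2}.}
The answer is no. We construct a market with partition matroids and an independent prior in which no stable mechanism is Bayesian incentive compatible (Theorem~\ref{thm:nobic}). This answers the question of \citet{evz25} negatively for a solution concept much weaker than the one they asked about. It also places the boundary inside the simplest multi-quota model: specialty quotas can be elicited if the specialties are public, and cannot be elicited if they are private.

The difficulty in the lower bound is that hospitals are indifferent among doctors. The mechanism controls all tie-breaking, so it can usually reward truthful types and punish liars. Three ideas remove this freedom. First, we send doctors rejected by two hospitals to a single seat, so that whichever way the tie is broken, one of the two profits from its own rejection. Second, we use \emph{gates} that cancel the effect of the mechanism's choices outside a few chosen type profiles. This lets an independent prior isolate the incentive constraints we need. Third, we give a hospital two partitions of the same doctors, one with $k$ classes and one with $2\log_2 k$ classes. Reporting the first makes the hospital reject the profitable doctors in each of $k$ situations. A truthful hospital with the second partition must be allowed to do the same. But it rejects only $O(\log k)$ doctors when all $k$ situations occur together, and this gives other hospitals a reason to lie.

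\paragraph{Main open question.}
With private structure, \emph{what is the smallest factor by which a stable randomized mechanism must let some hospital gain from lying?} It is at most $2$ by \citep{evz25}. Our results rule out exact incentives, but they give no useful constant.

\subsection{Additional Related Work}

\citet{fleiner01} extends deferred acceptance to matroids, and \citet{hm05} prove doctor strategyproofness for a larger class of choice functions. DART is this algorithm with a different message space. For strict preferences, \citet{em07} show that truth-telling is an ordinal Bayesian equilibrium of a stable mechanism only when every profile in the support has a unique stable matching. \citet{fry22} show that even a little uncertainty can produce unstable equilibria.

The closest precedents for our positive result concern the number of filled positions. With responsive preferences, a hospital that cares first about this number gains nothing by understating its capacity under doctor-proposing deferred acceptance \citep{ku06}. It also cannot fill more positions by misreporting its preferences \citep{afacan13}. Lemma~\ref{lem:count} is a comparative statics statement of the same kind; see also \citep{cy17}, and the dropping strategies of \citep{kp09}. Under matroid constraints the order of the doctors does affect the number of filled positions. Our contribution is to give this order to the hospital as a substitute for lying, and to show when that works.

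Implementation in undominated strategies is studied in \citep{jackson92,blp09}. \citet{bm05} show that a social choice correspondence can be implementable on every type space without being implementable ex post. By Theorems~\ref{thm:bic} and~\ref{thm:dsic}, stability with public structure is a natural instance of this gap. The proof of Theorem~\ref{thm:compute} adapts the stationary distribution argument used for correlated equilibria \citep{hs89,pr08}.

\section{Preliminaries}\label{sec:prelims}

We follow the model of \citet{evz25}. There is a set $H$ of $n$ hospitals and a set $D$ of $m$ doctors. Hospital $h$ has a valuation $v_h:2^D\to\Z$, and we write $\Delta_v(S,d)=v(S\cup\{d\})-v(S)$. Each valuation is a \emph{matroid rank function} (MRF): $v(\emptyset)=0$, all marginals $\Delta_v(S,d)$ lie in $\{0,1\}$, and $\Delta_v(S,d)\ge\Delta_v(S',d)$ whenever $S\subseteq S'$. A set $S$ is \emph{non-redundant} if $v(S)=|S|$. A doctor $d$ is \emph{worthless} if $v(\{d\})=0$. Algorithms access valuations through value queries.

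Each doctor $d$ has a strict ranking $\succ_d$ of a list of hospitals, and prefers being unassigned to any hospital off the list. Our impossibility results use complete lists, as in \citep{evz25}. An \emph{allocation} $X$ gives disjoint sets of doctors $X_h$ to the hospitals, and $X(d)$ denotes the assignment of $d$. We say that $d$ \emph{reaches} $h$ in $X$ if $h$ is on her list and $h\succeq_d X(d)$.

\begin{definition}[Stability]
An allocation $X$ is \emph{stable} if every assigned doctor lists her hospital, every $X_h$ is non-redundant, and no doctor $d$ and hospital $h$ satisfy both $h\succ_d X(d)$ and $\Delta_{v_h}(X_h,d)=1$.
\end{definition}

\citet{evz25} show that this is equivalent to the absence of blocking sets of doctors. A randomized mechanism is \emph{stable} if it outputs only allocations that are stable for the reports. It is \emph{hospital-SP} if truthful reporting maximizes each hospital's expected value, whatever the others report. It is \emph{doctor-SP} if no doctor can gain by misreporting, for any outcome of its random choices.

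A \emph{type space} gives each hospital $h$ a finite set $\Theta_h$ of types. A type $t\in\Theta_h$ has a valuation $v_t$ and a belief $\beta_t$, which is a distribution over the other hospitals' types and the doctors' rankings. A prior over types and rankings induces a type space by conditioning. A \emph{direct mechanism} maps reported types and rankings to a lottery over allocations.

\begin{definition}[Bayesian incentive compatibility]
A direct mechanism is \emph{$\varepsilon$-BIC} if no type $t\in\Theta_h$ can raise its expected value under $\beta_t$ by more than $\varepsilon$ by reporting another type in $\Theta_h$, when everyone else is truthful. It is \emph{BIC} if it is $0$-BIC.
\end{definition}

\subsection{Preference Classes}

A \emph{partition valuation} is given by disjoint \emph{classes} $D^1,\dots,D^s\subseteq D$ with quotas $q_1,\dots,q_s$, and has $v(S)=\sum_j\min\{q_j,|S\cap D^j|\}$. Partition valuations are a subclass of the binary OXS valuations studied in \citep{evz25}.

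\begin{obs}\label{obs:class}
Let $h$ have a partition valuation, and let $X$ be stable. If $a_j$ doctors of the class $D^j$ reach $h$, then $h$ receives exactly $\min\{q_j,a_j\}$ of them. It receives no doctor outside its classes.
\end{obs}

Indeed, receiving more would be redundant, and receiving fewer would leave a blocking pair. We next define what it means for a structure to be public.

\begin{definition}[Public structure]\label{def:structure}
A \emph{structure} is a partition $D=D^0\cup D^1\cup\dots\cup D^s$, whose parts may be empty, together with an MRF $r$ on $D^0$. A valuation \emph{fits} the structure if, for some $T\subseteq D$ and nonnegative integers $q,q_1,\dots,q_s$,
\begin{equation}\label{eq:fit}
v(S)=\min\{q,\bar v(S)\},\qquad\text{where}\quad \bar v(S)=r(S\cap T\cap D^0)+\sum_{j=1}^s\min\{q_j,|S\cap T\cap D^j|\}.
\end{equation}
A hospital has a \emph{public structure} if its valuation is known to fit a given structure.
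\end{definition}

Both $v$ and $\bar v$ are MRFs. The acceptable set $T$ and all the quotas are private. Taking $s=0$ gives an arbitrary public matroid with a private acceptable set and a private capacity. Taking $D^0=\emptyset$ gives public specialties with private quotas, a private overall capacity, and a private acceptable set. Different hospitals may have different structures.

\section{Hospitals with a Public Structure}\label{sec:public}

Throughout this section every hospital has a public structure.

\subsection{Deferred Acceptance with Reported Tie-Breaking (DART)}

A \emph{report} of a hospital is a pair $(v,\pi)$, where $v$ fits its structure and $\pi$ is a strict order on $D$. The report is \emph{truthful} if $v$ is the hospital's valuation. Since hospitals have no preferences between individual doctors, every order is consistent with the truth.

A report defines the greedy choice function
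\[
C_{v,\pi}(S)=\{d\in S:\ \Delta_v(S_{<d},d)=1\},
\]
where $S_{<d}$ is the set of doctors in $S$ who precede $d$ in $\pi$. By submodularity it has two properties.
\begin{enumerate}[(C1)]
\item $C_{v,\pi}(S)$ is non-redundant and has size $v(S)$. \label{c1}
\item If $d\in S\subseteq S'$ and $d\in C_{v,\pi}(S')$, then $d\in C_{v,\pi}(S)$. \label{c2}
\end{enumerate}
DART runs doctor-proposing deferred acceptance with these choice functions (Algorithm~\ref{alg:dart}).

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{Deferred Acceptance with Reported Tie-Breaking (DART)}\label{alg:dart}
Each hospital $h$ reports $(v_h,\pi_h)$, and each doctor reports a ranking\;
$A_h\gets\emptyset$ for all $h\in H$\;
\tcp{Hospital $h$ holds $C_{v_h,\pi_h}(A_h)$ and rejects the rest of $A_h$}
\While{some doctor $d$ is not held and has not proposed to her whole list}{
 Let $h$ be her favorite hospital to which she has not proposed\;
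 $A_h\gets A_h\cup\{d\}$\;
}
\Return the allocation with $X_h=C_{v_h,\pi_h}(A_h)$\;
\end{algorithm}

By \ref{c2}, a rejected doctor stays rejected, so the output is an allocation. At the end, $A_h$ is the set of doctors who reach $h$. The output does not depend on the order in which doctors move. To see this, compare two runs and take the first proposal of one that is absent from the other. The rejection that caused this proposal also occurs in the other run, by \ref{c2}, which is a contradiction.

Given a report $(v',\pi')$, let $\pi'\dem v'$ be the order obtained from $\pi'$ by moving the doctors who are worthless under $v'$ to the end. The relative order within each of the two groups is unchanged.

\begin{theorem}\label{thm:dart}
DART has the following properties.
\begin{enumerate}[(i)]
\item It runs in polynomial time.
\item It is doctor-SP.
\item Its output is stable for the reported valuations.
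\item Let hospital $h$ have valuation $v$, and let $(v',\pi')$ be any report. Fix arbitrary reports of everyone else. If $X$ is the output when $h$ reports $(v',\pi')$ and $Y$ is the output when $h$ reports $(v,\pi'\dem v')$, then $v(Y_h)\ge v(X_h)$.
\end{enumerate}
\end{theorem}

Property (iv) is the main claim. Its proof uses two lemmas. The first holds for arbitrary MRFs. It says that a hospital which switches to a new choice function receives at least as many doctors as that function would have kept from the old bundle.

\begin{lemma}\label{lem:count}
Fix the reports of everyone except $h$. Let $X$ be the output, and $(A_g)_{g\in H}$ the final proposal sets, under some report of $h$. Let $Y$ be the output under a second report of $h$, with choice function $C$. Then $|Y_h|\ge|X_h\cap C(A_h)|$.
\end{lemma}
\begin{proof}
Let $Z=X_h\setminus C(A_h)$. Run DART with the second report, and let only doctors outside $Z$ move until none of them can. Call this the first phase.

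We claim that in the first phase no doctor $d$ is rejected by $X(d)$. Otherwise, consider the first such rejection, by $g=X(d)$. Up to this moment, every doctor has proposed only to hospitals that she reaches in $X$. The current proposal set of $g$ is therefore a subset of $A_g$. In the second run, the choice function of $g$ selects $d$ from $A_g$. For $g\ne h$ this holds because $d\in X_g$, and for $g=h$ it holds because $d\in X_h\setminus Z$. By \ref{c2}, $g$ does not reject $d$, a contradiction.

At the end of the first phase, then, every doctor outside $Z$ who is assigned in $X$ is held by some hospital. There are $\sum_{g\in H}|X_g|-|Z|$ such doctors. Each $g\ne h$ has received proposals only from $A_g$, so by \ref{c1} it holds at most $v_g(A_g)=|X_g|$ doctors. Hence $h$ holds at least $|X_h|-|Z|=|X_h\cap C(A_h)|$ doctors. By \ref{c1}, further proposals never decrease this number.
\end{proof}

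The second lemma is where the public structure is used.

\begin{lemma}\label{lem:cover}
Let $v$ and $v'$ fit the same structure, let $\bar v$ be as in \eqref{eq:fit}, and let $\pi=\pi'\dem v'$. For every $S\subseteq D$, the set $K=C_{v',\pi'}(S)$ satisfies $|K\cap C_{\bar v,\pi}(S)|\ge\bar v(K)$.
\end{lemma}
\begin{proof}
Let $T,q,q_j$ be the parameters of $v$, and let $T',q',q'_j$ be those of $v'$, with $\bar v'$ defined as in \eqref{eq:fit}. We may take $T'$ to be the set of doctors who are not worthless under $v'$. For $d\in S\cap T'$, let $P_d$ be the set of doctors in $S$ who precede $d$ in $\pi$. These are exactly the doctors in $S\cap T'$ who precede $d$ in $\pi'$. Therefore $d\in K$ if and only if
\begin{equation}\label{eq:inK}
\Delta_{\bar v'}(P_d,d)=1\quad\text{and}\quad\bar v'(P_d)<q'.
\end{equation}
The function $C_{\bar v,\pi}$ acts separately on each part $D^j$, so we count part by part.

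Let $d\in K\cap T\cap D^0$. By \eqref{eq:inK} we have $\Delta_r(P_d\cap D^0,d)=1$. Submodularity gives $\Delta_r(P_d\cap T\cap D^0,d)=1$, so $d\in C_{\bar v,\pi}(S)$. Thus $D^0$ contributes $|K\cap T\cap D^0|\ge r(K\cap T\cap D^0)$ doctors.

Now let $j\ge1$ and $d\in S\cap T'\cap D^j$. Condition \eqref{eq:inK} says that $|P_d\cap D^j|<q'_j$ and $\bar v'(P_d)<q'$. If it holds for $d$, it holds for every earlier doctor of $S\cap D^j$. Hence $K\cap T\cap D^j$ is an initial segment of $S\cap T\cap D^j$ in the order $\pi$. The function $C_{\bar v,\pi}$ selects the first $q_j$ doctors of $S\cap T\cap D^j$, or all of them if there are fewer. So $D^j$ contributes $\min\{q_j,|K\cap T\cap D^j|\}$ doctors. The contributions sum to at least $\bar v(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dart}]
There are at most $nm$ proposals, which gives (i). For (ii), we use the theorem of \citet{hm05} that doctor-proposing deferred acceptance is doctor-SP when hospital choices satisfy substitutability and the law of aggregate demand. Substitutability is \ref{c2}. The law of aggregate demand says that $|C(S)|$ is monotone in $S$, which follows from \ref{c1}. For (iii), property \ref{c1} shows that $X_h$ is non-redundant and that $v_h(X_h)=v_h(A_h)$. Every doctor who prefers $h$ to her assignment lies in $A_h$, so her marginal value is $0$.

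For (iv), let $\pi=\pi'\dem v'$, and let $\bar Y$ be the output when $h$ reports $(\bar v,\pi)$. Apply Lemma~\ref{lem:count}, and then Lemma~\ref{lem:cover} with $S=A_h$ and $K=X_h$. This gives
\[
|\bar Y_h|\ge|X_h\cap C_{\bar v,\pi}(A_h)|\ge\bar v(X_h)\ge v(X_h).
\]
It remains to restore the overall quota $q$. We have $v(Y_h)=|Y_h|\le q$. If $|Y_h|=q$, then $v(Y_h)\ge v(X_h)$, since no bundle is worth more than $q$. If $|Y_h|<q$, then every proposal set of $h$ in the run producing $Y$ has value less than $q$. On such sets $C_{v,\pi}$ and $C_{\bar v,\pi}$ agree. Hence $Y=\bar Y$, and again $v(Y_h)\ge v(X_h)$.
\end{proof}

A report is \emph{weakly dominated} if another report is always at least as good and is sometimes better. For the next statement only, we assume that between two bundles of equal value, a hospital prefers a non-redundant one to a redundant one.

\begin{corollary}\label{cor:undominated}
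In DART, every untruthful report of a hospital is weakly dominated by a truthful one. Hence the output is stable for the true preferences whenever doctors are truthful and hospitals use undominated reports.
\end{corollary}
\begin{proof}
Let $v$ be the valuation of $h$, and let $v'\ne v$. The report $(v,\pi'\dem v')$ always yields a non-redundant bundle, so by Theorem~\ref{thm:dart}(iv) it is at least as good as $(v',\pi')$. Some set $S$ is non-redundant for exactly one of $v$ and $v'$. Let the doctors in $S$ list only $h$, and let all other doctors list nothing. The truthful report yields a non-redundant bundle of value $v(S)$. If $S$ is non-redundant for $v$, the lie yields fewer than $|S|=v(S)$ doctors. Otherwise it yields the redundant bundle $S$. In both cases the lie is strictly worse.
\end{proof}

\subsection{Bayesian Incentive Compatibility}

We now let the mechanism choose the orders on behalf of the hospitals. A \emph{table} $\Pi$ assigns an order $\Pi_t$ to each type $t$ of each hospital. It defines a direct mechanism: when a hospital reports the type $t$, submit $(v_t,\Pi_t)$ to DART. By Theorem~\ref{thm:dart}, every lottery over tables is stable and doctor-SP.

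\begin{theorem}\label{thm:bic}
Suppose that every hospital has a public structure. For every type space there is a direct mechanism that is stable, doctor-SP and BIC.
\end{theorem}
\begin{proof}
Consider the finite game whose players are the types. Type $t$ chooses an order $\Pi_t$, and its payoff is its expected value under $\beta_t$ when all types submit their true valuations with their chosen orders. This game has a mixed equilibrium $(\mu_t)_t$ \citep{nash51}. Draw each $\Pi_t$ independently from $\mu_t$, and use the resulting table.

A type $t$ that reports $t'$ has $(v_{t'},\pi')$ submitted for it, with $\pi'\sim\mu_{t'}$. By Theorem~\ref{thm:dart}(iv), it does at least as well by submitting $(v_t,\pi'\dem v_{t'})$. That is a mixed strategy of $t$ in the game, so it is no better than $\mu_t$.
\end{proof}

The proof also shows that DART itself, which does not know the beliefs, has a Bayesian equilibrium with stable outcomes on every type space. Nash equilibria are hard to compute in general, but an approximately BIC mechanism can be found without one.

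\begin{theorem}\label{thm:compute}
Suppose that the types are listed explicitly and that we can sample from each belief. Given $\varepsilon,\delta>0$, a randomized algorithm outputs a lottery over tables that is $\varepsilon$-BIC with probability at least $1-\delta$. Its running time is polynomial in $m$, $\sum_h|\Theta_h|$, $1/\varepsilon$ and $\log(1/\delta)$.
\end{theorem}
\begin{proof}
There is one constraint $c=(t,t')$ for each ordered pair of types of the same hospital. Let $N$ be the number of constraints. Let $G_c(\Pi)\in[-m,m]$ be the expected gain of $t$ from reporting $t'$ under the table $\Pi$.

We first show that, given a distribution $\lambda$ over constraints and an integer $L\ge1$, we can efficiently sample a table with
\begin{equation}\label{eq:oracle}
\E\Big[\sum_c\lambda_cG_c(\Pi)\Big]\le \frac mL.
\end{equation}
Let $\lambda_t=\sum_{t'}\lambda_{(t,t')}$ and $P(t,t')=\lambda_{(t,t')}/\lambda_t$, with $P(t,t)=1$ if $\lambda_t=0$. Let $\mu_t^0$ be a point mass on a fixed order. To sample from $\mu_t^{j+1}$, draw $t'\sim P(t,\cdot)$ and $\pi'\sim\mu_{t'}^j$, and output $\pi'\dem v_{t'}$. Let $\mu_t$ be the average of $\mu_t^0,\dots,\mu_t^{L-1}$, and draw each $\Pi_t$ independently from $\mu_t$.

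Let $U_t(v',\mu)\in[0,m]$ be the expected value of $t$ when it submits $v'$ with an order drawn from $\mu$, while the other hospitals use $\Pi$. Theorem~\ref{thm:dart}(iv) gives
\[
\sum_{t'}P(t,t')\,U_t(v_{t'},\mu_{t'}^j)\le U_t(v_t,\mu_t^{j+1}).
\]
Averaging over $j=0,\dots,L-1$ yields $\sum_{t'}P(t,t')U_t(v_{t'},\mu_{t'})\le U_t(v_t,\mu_t)+m/L$. Multiplying by $\lambda_t$ and summing over $t$ proves \eqref{eq:oracle}.

Now run the Hedge algorithm \citep{fs97} on the constraints for $R$ rounds. In round $\tau$ it supplies a distribution $\lambda^\tau$, and we sample $\Pi^\tau$ satisfying \eqref{eq:oracle}. For each $c=(t,t')$, one sample from $\beta_t$ and two runs of DART give an unbiased estimate $\hat G_c^\tau\in[-m,m]$ of $G_c(\Pi^\tau)$. We return these estimates to Hedge as its gains. Its regret bound states that
\[
\max_c\frac1R\sum_\tau\hat G_c^\tau\le\frac1R\sum_\tau\sum_c\lambda^\tau_c\hat G^\tau_c+O\Big(m\sqrt{\tfrac{\log N}{R}}\Big).
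\]
Let $\gamma=m\sqrt{\log(2N/\delta)/R}$. By Azuma's inequality, two statements hold together with probability at least $1-\delta$. The first term on the right is at most $m/L+O(\gamma)$, and for every $c$ the average of $\hat G_c^\tau$ is within $O(\gamma)$ of the average of $G_c(\Pi^\tau)$. Take $L=\lceil2m/\varepsilon\rceil$ and $R=O(m^2\log(2N/\delta)/\varepsilon^2)$. Then the uniform lottery over $\Pi^1,\dots,\Pi^R$ is $\varepsilon$-BIC.
\end{proof}

\section{Impossibility Results}\label{sec:impossible}

We show that Theorem~\ref{thm:bic} fails if we ask for dominant strategies, and that it fails if the structure is private. Both proofs use the same family of markets. The doctors' rankings are fixed and known, and all valuations are partition valuations.

\subsection{The Two-Wing Market}

Fix a set $I$ of $k$ \emph{lanes} and a positive integer $F$. The market has two \emph{wings} $\sigma\in\{1,2\}$, and $\bar\sigma$ denotes the wing other than $\sigma$. Each wing has a \emph{center} $c_\sigma$ and, for each $i\in I$, a \emph{buffer} $b_{\sigma,i}$ and a \emph{gate} $g_{\sigma,i}$. There is one further hospital, the \emph{junction} $z$.

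Every doctor has a wing $\sigma$ and a lane $i$, and may have an \emph{origin} $\ell\in I\setminus\{i\}$. Her ranking is
\begin{equation}\label{eq:ranking}
g_{\sigma,\ell}\ \succ\ c_\sigma\ \succ\ b_{\sigma,i}\ \succ\ g_{\sigma,i}\ \succ\ z\ \succ\ c_{\bar\sigma},
\end{equation}
followed by the other hospitals in any order. The first entry is omitted if she has no origin. For each wing and each ordered pair $\ell\ne i$, there are $F$ doctors called \emph{fillers} with origin $\ell$ and lane $i$. The remaining doctors are called \emph{regular}, and each proof specifies them. The valuations are as follows.
\begin{itemize}
\item The buffer $b_{\sigma,i}$ has one class, the doctors of wing $\sigma$ and lane $i$, with quota $F(k-1)$.
\item The gate $g_{\sigma,i}$ has two possible types. An \emph{open} gate has one class, the doctors of wing $\sigma$ and lane $i$, with quota $1$. A \emph{closed} gate also has a second class, the doctors of wing $\sigma$ and origin $i$, with quota $m$.
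\item The junction has one class, all doctors, with quota $1$.
\item The center $c_\sigma$ has a class consisting of all doctors of wing $\bar\sigma$, with quota $1$. We call a doctor received from this class a \emph{bonus}. The other classes of $c_\sigma$ consist of regular doctors of wing $\sigma$, and each proof specifies them.
\end{itemize}
A doctor is worthless to every hospital not shown in \eqref{eq:ranking}.

Lane $i$ of wing $\sigma$ is \emph{clear} if all the gates $g_{\sigma,\ell}$ with $\ell\ne i$ are open. In a stable allocation, let $x_{\sigma,i}$ be the number of regular doctors of this wing and lane who reach $c_\sigma$ but are not assigned to it. We say that $c_\sigma$ \emph{rejects} these doctors. Let $y_{\sigma,i}\in\{0,1\}$ be the number of doctors of this wing and lane who are assigned to $g_{\sigma,i}$. An open gate values its bundle at $y_{\sigma,i}$, whichever type it reported.

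\begin{lemma}\label{lem:flow}
Consider a stable allocation in which $x_{\sigma,i}\le F$ for all $\sigma$ and $i$.
\begin{enumerate}[(a)]
\item A doctor of wing $\sigma$ reaches $c_\sigma$ if and only if she has no origin or the gate of her origin is open.
\item If lane $i$ of wing $\sigma$ is clear, then $y_{\sigma,i}=\min\{x_{\sigma,i},1\}$, and $\max\{x_{\sigma,i}-1,0\}$ of its doctors reach $z$. If it is not clear, then $y_{\sigma,i}=0$ and none of its doctors reach $z$.
\item If no doctor of wing $\bar\sigma$ reaches $z$, then $c_\sigma$ gets no bonus. If exactly one does, then $c_\sigma$ gets a bonus only if $y_{\sigma,i}=1$ for some $i$.
\item If exactly one doctor of each wing reaches $z$, then exactly one center gets a bonus.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply Observation~\ref{obs:class} along the ranking \eqref{eq:ranking}. A closed gate receives all the doctors of its wing who have it as their origin, and an open gate receives none of them. This proves (a).

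Fillers are worthless to the center of their own wing. So the number of doctors of wing $\sigma$ and lane $i$ who reach $b_{\sigma,i}$ is $x_{\sigma,i}+Fa$, where $a$ is the number of open gates $g_{\sigma,\ell}$ with $\ell\ne i$. If the lane is not clear, then $a\le k-2$, and the buffer receives all of them. If it is clear, then $a=k-1$, and exactly $x_{\sigma,i}$ of them go on to $g_{\sigma,i}$, which receives one if there are any. This proves (b).

The junction receives one of the doctors who reach it, if there are any. The center $c_\sigma$ gets a bonus exactly when a doctor of wing $\bar\sigma$ reaches $z$ and is not assigned there. This gives (d) and the first part of (c). For the second part of (c), the one doctor of wing $\bar\sigma$ can pass $z$ only if a doctor of wing $\sigma$ also reaches $z$. By (b), that doctor's lane has $y_{\sigma,i}=1$.
\end{proof}

\subsection{Dominant Strategies}

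The first application is short, and it shows the role of the junction.

\begin{theorem}\label{thm:dsic}
No stable randomized mechanism is hospital-SP. This holds even if each hospital has a public partition valuation and only its acceptable set is private.
\end{theorem}
\begin{proof}
Take $k=5$ and $F=2$. Each lane of each wing has two regular doctors, who have no origin. The center $c_\sigma$ has one class for the ten regular doctors of its wing, with quota $8$. Its \emph{full} type accepts all ten. Its \emph{type $i$} finds the two in lane $i$ unacceptable. Every type rejects exactly two regular doctors, so Lemma~\ref{lem:flow} applies. The types of a center, like those of a gate, differ only in their acceptable sets.

Suppose that a stable hospital-SP mechanism exists. Say that wing $\sigma$ is in \emph{state $i$} if $c_\sigma$ reports type $i$ and $g_{\sigma,i}$ is the only closed gate of the wing. In this state only lane $i$ is clear, and $x_{\sigma,i}=2$, so exactly one doctor of the wing reaches $z$. Let $\rho(i,j)$ be the probability that $c_1$ gets a bonus when wing $1$ is in state $i$ and wing $2$ is in state $j$. By Lemma~\ref{lem:flow}(d), $c_2$ gets a bonus with probability $1-\rho(i,j)$. The wings are symmetric, so we may assume that $\sum_{i,j}\rho(i,j)\ge25/2$. Fix $j$ with $\sum_i\rho(i,j)\ge5/2$, and keep wing $2$ in state $j$ from now on.

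Let $c_1$ have the full type, and let $g_{1,i}$ be the only closed gate of wing $1$. By reporting type $i$, the center would get expected value $8+\rho(i,j)$. So when it is truthful it gets a bonus with probability at least $\rho(i,j)$. By Lemma~\ref{lem:flow}(b) and (c), $\E[y_{1,i}]\ge\rho(i,j)$ at this profile.

Now let $c_1$ have the full type, and let all gates of wing $1$ be open. The gate $g_{1,i}$ can produce the previous profile by reporting that it is closed. Hence $\E[y_{1,i}]\ge\rho(i,j)$ here as well, for every $i$. Summing gives $\E[\sum_iy_{1,i}]\ge5/2$. But $\sum_iy_{1,i}\le\sum_ix_{1,i}=2$, a contradiction.
\end{proof}

\subsection{Hospitals with a Private Structure}

In the last proof, the center chose its lie knowing which gate was closed. A Bayesian center does not know this, so it needs a single lie that rejects the right doctors in every case. Theorem~\ref{thm:bic} shows that no lie within a public structure can defeat every mechanism. We now show that a lie about the partition can.

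\begin{theorem}\label{thm:nobic}
There is a market and a prior for which no stable randomized mechanism is BIC. The doctors' rankings are known, all valuations are partition valuations, the hospitals' types are independent, and each hospital has at most two types.
\end{theorem}

Every type profile in our market has positive probability. By the revelation principle, it follows that no mechanism, whatever its message space, has a Bayesian equilibrium whose outcome is always stable.

\paragraph{The market.}
Take $I=\{0,1\}^6$, so that $k=64$, and take $F=24$. For each wing and each ordered pair $\ell\ne i$, there are two regular doctors with origin $\ell$ and lane $i$.

We merge $g_{1,i}$ and $g_{2,i}$ into a single hospital $g_i$. It has the classes of both gates, and it is either open in both wings or closed in both. Lemma~\ref{lem:flow} still holds, because its proof treats each class separately. An open $g_i$ values its bundle at $y_{1,i}+y_{2,i}$.

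The center $c_\sigma$ has two types. Each divides the regular doctors of wing $\sigma$ into classes, and \emph{the quota of each such class is its size minus two}.
\begin{itemize}
\item The \emph{lane type} has $64$ classes, one for each lane.
\item The \emph{bit type} has $12$ classes $B_{j,a}$, for $j\in\{1,\dots,6\}$ and $a\in\{0,1\}$. A doctor with origin $\ell$ and lane $i$ belongs to $B_{j,\ell_j}$, where $j$ is the first coordinate in which $\ell$ and $i$ differ.
\end{itemize}
Let $\eta=1/1000$. Independently, each gate is open with probability $\eta$, and each center has the bit type with probability $\eta$.

\paragraph{Rejections by the centers.}
Call a class of regular doctors \emph{complete} if all its members reach their center. The class of lane $i$ is complete exactly when that lane is clear. The class $B_{j,a}$ contains doctors of origin $\ell$ exactly when $\ell_j=a$. It is therefore complete exactly when all gates $g_\ell$ with $\ell_j=a$ are open.

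A center rejects exactly two doctors from each of its complete classes. An incomplete class is missing at least two doctors, so the center rejects nobody from it. Thus the lane type has $x_{\sigma,i}=2$ on clear lanes and $x_{\sigma,i}=0$ on the others, and the bit type has
\begin{equation}\label{eq:few}
\sum_{i\in I}x_{\sigma,i}\le24.
\end{equation}
In particular, Lemma~\ref{lem:flow} applies to every stable allocation.

Fix a stable mechanism. Let $E_i$ be the event that $g_i$ is the only closed gate, and let $E_0$ be the event that all gates are open. Define
\[
Y_{\sigma,i}=\E\big[\,y_{\sigma,i}\ \big|\ E_i,\ c_\sigma\text{ has the bit type}\,\big],
\]
where the expectation is over the type of $c_{\bar\sigma}$ and the mechanism's randomness. We show that the gates' incentives force these numbers to be small, while the centers' incentives force them to be large.

\begin{lemma}\label{lem:gates}
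If no open gate gains by reporting that it is closed, then $\sum_{\sigma,i}Y_{\sigma,i}\le48$.
\end{lemma}
\begin{proof}
Consider an open gate $g_i$. If some other gate is closed, then lane $i$ is not clear, and $g_i$ gets value $0$ under either report. So we may condition on all other gates being open, which has positive probability. The truthful report then produces $E_0$, and the lie produces $E_i$.

If $c_\sigma$ has the lane type, then $x_{\sigma,i}=2$ and $y_{\sigma,i}=1$ under both reports. These terms cancel. Each center has the bit type with the same probability $\eta$, so what remains of the incentive constraint is
\[
\sum_\sigma Y_{\sigma,i}\le\sum_\sigma\E\big[\,y_{\sigma,i}\ \big|\ E_0,\ c_\sigma\text{ has the bit type}\,\big].
\]
Now sum over $i$. Since $y_{\sigma,i}\le x_{\sigma,i}$, inequality \eqref{eq:few} bounds the right side by $24$ for each wing.
\end{proof}

\begin{lemma}\label{lem:centers}
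If neither center of the bit type gains by reporting the lane type, then $\sum_{\sigma,i}Y_{\sigma,i}>63$.
\end{lemma}
\begin{proof}
Let $\rho_{\sigma,i}$ be the probability that $c_\sigma$ gets a bonus when $E_i$ occurs and both centers report the lane type. At this profile only lane $i$ is clear, and $x_{1,i}=x_{2,i}=2$. Exactly one doctor of each wing reaches $z$, so Lemma~\ref{lem:flow}(d) gives
\begin{equation}\label{eq:rho}
\rho_{1,i}+\rho_{2,i}=1.
\end{equation}

Let $c_\sigma$ have the bit type. Let $S$ be the set of regular doctors of wing $\sigma$ who reach $c_\sigma$, and let $w$ be the true value of $S$ to $c_\sigma$. By Lemma~\ref{lem:flow}(a), both depend only on the gates. The truthful report gives $c_\sigma$ the value $w$, plus $1$ if it gets a bonus. We compare this with the lie in three cases.

\begin{description}[leftmargin=0cm]
\item[Case 1: at least two gates are closed.] No lane is clear, so there is no bonus under either report. The lane type rejects nobody, so the lie yields all of $S$. Both reports give the value $w$.

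\item[Case 2: $E_i$ occurs.] The lie yields all of $S$ except two doctors of lane $i$. A doctor of lane $i$ with origin $\ell$ belongs to a class $B_{j,\ell_j}$ with $i_j\ne\ell_j$. This class is complete, because $g_i$ is the only closed gate. Removing at most two doctors from a complete class still leaves its quota filled. Hence the regular doctors obtained by lying are worth $w$, whichever two the mechanism removes. The other center has the lane type with probability $1-\eta$, so the lie has expected value at least $w+(1-\eta)\rho_{\sigma,i}$.

Now let $c_\sigma$ be truthful. If $c_{\bar\sigma}$ has the lane type, exactly one doctor of wing $\bar\sigma$ reaches $z$. By Lemma~\ref{lem:flow}(b) and (c), a bonus then requires $y_{\sigma,i}=1$. The other center has the bit type with probability $\eta$. So the truthful report has expected value at most $w+Y_{\sigma,i}+\eta$.

\item[Case 3: $E_0$ occurs.] The lie yields all of $S$ except $2k$ doctors, so its value is at least $w-2k$. The truthful report has value at most $w+1$.
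\end{description}

We have $\Pr[E_i]=\eta^{k-1}(1-\eta)$ and $\Pr[E_0]=\eta^k$, and the gates are independent of the centers. The incentive constraint of $c_\sigma$ therefore implies
\[
0\le\eta^{k-1}(1-\eta)\sum_{i\in I}\big(Y_{\sigma,i}+\eta-(1-\eta)\rho_{\sigma,i}\big)+\eta^k(2k+1).
\]
Add the inequalities for the two centers, divide by $\eta^{k-1}(1-\eta)$, and use \eqref{eq:rho}. This gives
\[
\sum_{\sigma,i}Y_{\sigma,i}\ \ge\ k(1-3\eta)-\frac{2\eta(2k+1)}{1-\eta}\ =\ 63.808-\frac{258}{999}\ >\ 63.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nobic}]
A stable BIC mechanism would satisfy the hypotheses of both Lemma~\ref{lem:gates} and Lemma~\ref{lem:centers}. Their conclusions contradict each other.
\end{proof}

Only the two centers lack a public structure in this market, and each has just two possible partitions.

\section{Conclusions and Future Work}

Under matroid rank valuations, a stable mechanism can elicit which doctors a hospital accepts and how many it wants. It can do so in undominated strategies, and in Bayesian equilibrium for every prior, but not in dominant strategies. It cannot in general elicit how the hospital groups the doctors, even in Bayesian equilibrium. A clearinghouse that wants exact incentives can therefore fix the specialties in advance, and leave quotas, acceptability and tie-breaking to the hospitals.

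Besides the best approximation factor for private structures, two questions remain. The first is whether an exactly BIC mechanism for public structures can be computed in polynomial time. The second concerns welfare. Every stable allocation achieves half of the maximum hospital welfare \citep{evz25}, and we do not know whether a stable BIC mechanism for public structures can guarantee more.

\end{document}
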